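\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\diag}{diag}

\title{Additively twisted sums on $GL(3)$\\ without Voronoi summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller proved that the Fourier coefficients of a cusp form on
$GL(3,\Z)\backslash GL(3,\R)$ satisfy
$\sum_{n\le T}a_{q,n}\,e^{2\pi i n\alpha}=O_\e(T^{3/4+\e})$, uniformly in
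$\alpha\in\R$. We give a short proof from the boundedness of the form and its
derivatives. It needs no summation formula, Kloosterman sums, $L$-functions, or
asymptotics of oscillatory integrals. The main step
(Theorem~\ref{period}) bounds a unipotent period by Parseval's identity, and
applies to any smooth function on the quotient that is bounded together with its
derivatives.
\end{abstract}

\section{Introduction}\label{intro}

Let $a_n$ be the normalized Fourier coefficients of a cusp form, and put
\begin{equation}
 S(T,\alpha)\ =\ \sum_{1\le n\le T}a_n\,e(n\alpha)\,,\qquad e(x)=e^{2\pi i x}.
\end{equation}
One would like to bound this sum independently of the real number $\alpha$.
For holomorphic forms on the upper half plane the answer goes back to Wilton
\cite{Wilton}: $S(T,\alpha)\ll T^{1/2}\log 2T$.\footnote{We use $A\ll B$ and
$A=O(B)$ interchangeably. Subscripts list the parameters on which the constant
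may depend. In sections \ref{periods}--\ref{pfperiod}, constants without
subscripts are absolute.} The exponent cannot be lowered, since the mean square
of $S(T,\alpha)$ over $0\le\alpha\le1$ has order $T$.

The usual proof of Wilton's bound takes a few lines
\cite[Theorem 5.3]{Iwaniec}. If $f$ has weight $k$, then
$(\operatorname{Im}z)^{k/2}|f(z)|$ is bounded. At $z=\alpha+i/T$ this says that
a smoothly weighted version of $S(T,\alpha)$ is $O(T^{1/2})$, and the weight is
removed with the Dirichlet kernel. Our aim is to give a proof of the same kind
for Miller's theorem on $GL(3)$.

\begin{thm}[{Miller \cite[Theorem 1.1]{Miller}}]\label{main}
Let $\Phi$ be a cusp form on $GL(3,\Z)\backslash GL(3,\R)$, with Fourier
coefficients $a_{q,n}$. For all $q\ge1$, $\e>0$, $T\ge1$ and $\alpha\in\R$,
\begin{equation}
 \sum_{1\le n\le T}a_{q,n}\,e(n\alpha)\ \ll_{\Phi,q,\e}\ T^{3/4+\e}.
\end{equation}
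\end{thm}

As in \cite{Miller}, the form may have any archimedean type and need not be a
Hecke eigenform.

Miller's proof applies the Voronoi formula of Miller and Schmid \cite{MS} at a
rational approximation to $\alpha$. The dual sum is then estimated with Weil's
bound for Kloosterman sums, the Rankin--Selberg bound for the coefficients, and
an asymptotic analysis of the integral transform, which relies on the unitary
dual of $GL(3,\R)$. Li and Young \cite{LY}, Godber \cite{Godber} and Xiannan Li
\cite{Li} made the dependence on $\Phi$ explicit for various classes of forms,
and Qi \cite{Qi} treated number fields. These papers also use the Voronoi
formula and Weil's bound, together with stationary phase, and we know of no
earlier proof that takes another route. We do not pursue their refinements.

Miller also observed that cancellation in $S(T,\alpha)$ is equivalent to the
decay of a period of Jacquet, Piatetski-Shapiro and Shalika
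\cite[Theorem 7.1]{Miller}. We shall bound that period directly. Let the
elementary matrices $E_{ij}$ act on functions by right differentiation,
$E_{ij}\phi(g)=\frac{d}{ds}\phi(g\exp sE_{ij})|_{s=0}$. Let $N_r(\phi)$ be the
sum of $\sup|X\phi|$ over all monomials $X$ of degree at most $r$ in the
$E_{ij}$, including $X=1$. Write $\B$ for the space of smooth functions on
$GL(3,\Z)\backslash GL(3,\R)$ for which every $N_r$ is finite.

\begin{thm}\label{period}
Let $\phi\in\B$ and let $q$ be a positive integer. For all $\e>0$, $T\ge2$ and
$\alpha\in\R$,
\begin{equation}\label{periodbd}
 \int_0^1\!\!\int_0^1
 \phi\begin{pmatrix}1/T&\alpha&z\\0&1&v\\0&0&1\end{pmatrix}e(-qv)\,dz\,dv
 \ \ll_\e\ N_3(\phi)\,(qT)^{\e}\,T^{-1/4}.
\end{equation}
\end{thm}

Here $\phi$ need not be cuspidal, nor an eigenfunction of any operator. The
proof uses the two block-diagonal copies of $SL(2,\Z)$ in $GL(3,\Z)$. The upper
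one moves $\alpha+i/T$ into the fundamental domain. This turns
(\ref{periodbd}) into a similar period at a point $\diag(t_1,t_2,1)$ with
$t_2\ll T^{-1/2}$. We expand that period in a Fourier series along the top row
and take absolute values. The lower copy of $SL(2,\Z)$ permutes the Fourier
coefficients along the top row, and this, combined with Parseval's identity,
bounds the result by about $t_2^{1/2}$.

Several ingredients come from earlier work. Passing between the unipotent
radicals of the two maximal parabolic subgroups underlies both the functional
equation in \cite{JPSS} and the Voronoi formula in \cite{MS}. In
Proposition~\ref{key} we sort Fourier coefficients into $SL(2,\Z)$-orbits and
unfold the integral in the manner of Str\"ombergsson \cite{Strom} (see also
\cite{BV}), who then appeals to Weil's bound. We use Lemma~\ref{majorant}
instead. That lemma joins an analog of Hecke's mean square bound to the device
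behind Herz's majorization principle (see \cite{CHH}), which is to take $L^2$
norms along the cosets of a Borel subgroup. Controlling periods by Sobolev norms
is familiar from \cite{BR,Venkatesh}. The removal of the smooth weight is
classical; compare \cite[\S5]{Miller}.

Section~\ref{periods} sets up the periods, and section~\ref{majsec} proves the
lemma just mentioned. Theorems~\ref{period} and \ref{main} are proved in
sections~\ref{pfperiod} and \ref{pfmain}.

\section{Unipotent periods on $GL(3)$}\label{periods}

For real $x,v,z$ and $h\in GL(2,\R)$, write
\[
 u(x,v,z)=\begin{pmatrix}1&x&z\\0&1&v\\0&0&1\end{pmatrix},\qquad
 h\up=\mat h001,\qquad h\dn=\mat 100h .
\]

A cusp form $\Phi$ is a nonzero smooth vector in an irreducible cuspidal
representation on $GL(3,\Z)\backslash GL(3,\R)$. As in \cite{Miller}, we
normalize so that the center acts trivially. The coefficients $a_{q,n}$ belong
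to the representation, so we may take $\Phi$ to be $O(3)$-finite. We use two
standard facts about $\Phi$, and only in section~\ref{pfmain}. The first is that
$\Phi$ and its derivatives are bounded \cite[\S1]{BJ}, so that $\Phi\in\B$. The
second is the formula that defines the coefficients, up to a common scalar
\cite{Shalika,Bump}: there is a smooth function $W\not\equiv0$ on $GL(3,\R)$,
the Whittaker function, such that for all $q,n\ge1$ and all $g$,
\begin{equation}\label{coeff}
 \int_{[0,1]^3}\Phi\bigl(u(x,v,z)g\bigr)\,e(-nx-qv)\,dx\,dv\,dz
 \ =\ \frac{a_{q,n}}{qn}\,W\bigl(\diag(qn,q,1)\,g\bigr).
\end{equation}
Some authors order the indices the other way, which amounts to replacing $\Phi$
by its contragredient.

For $\phi\in\B$ we define two families of periods, each indexed by row vectors
in $\Z^2$:
\begin{align}
 V^\phi_{c,d}(g)&=\int_0^1\!\!\int_0^1
   \phi\bigl(u(0,v,z)g\bigr)\,e(-cz-dv)\,dz\,dv\,,\\
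 F^\phi_{c,b}(g)&=\int_0^1\!\!\int_0^1
   \phi\bigl(u(x,0,z)g\bigr)\,e(bx-cz)\,dz\,dx\,.
\end{align}
The superscript is omitted when it is $\phi$. Both constructions commute with
right translation and right differentiation. The left side of (\ref{periodbd})
is the value of $V_{0,q}$ at $\smat{1/T}{\alpha}01\up$.

\begin{lem}\label{basic}
Let $\phi\in\B$ and $g\in GL(3,\R)$.
\begin{enumerate}
\item[(a)] For $m\in\Z^2$ and $\gamma\in SL(2,\Z)$,
\[
 V_m(\gamma\up g)=V_{m\gamma}(g)\qquad\text{and}\qquad
 F_m(\gamma\dn g)=F_{m\gamma}(g).
\]
\item[(b)] $\displaystyle\sum_{m\in\Z^2}|F_m(g)|^2\le N_0(\phi)^2$.
\item[(c)] $\displaystyle|V_{c,d}(g)|\le
 \sum_{b\in\Z}\int_0^1\bigl|F_{c,b}\bigl(u(0,v,0)g\bigr)\bigr|\,dv$.
\item[(d)] If $g=u(0,v,0)\diag(t_1,t_2,1)$, then
\[
 F^{E_{12}\phi}_{c,b}(g)=-2\pi i\,\frac{t_1}{t_2}\,(cv+b)\,F_{c,b}(g).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) For the column $w=(z,v)^{t}$ we have
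$\smat Iw01\gamma\up=\gamma\up\smat I{\gamma^{-1}w}01$, and the character in
$V_m$ is $e(-mw)=e(-m\gamma\cdot\gamma^{-1}w)$. For the row $w=(x,z)$ we have
$\smat1w0I\gamma\dn=\gamma\dn\smat1{w\gamma}0I$, and the character in $F_m$ is
$e\bigl(\det\binom wm\bigr)=e\bigl(\det\binom{w\gamma}{m\gamma}\bigr)$. In each
case, use the left invariance of $\phi$ and change variables on $\R^2/\Z^2$.

(b) This follows from Parseval's identity on $\R^2/\Z^2$.

(c) The function $x\mapsto\int_0^1\phi(u(x,0,z)g')\,e(-cz)\,dz$ is smooth and
has period $1$. Summing its Fourier series at $x=0$ gives
\[
 \int_0^1\phi\bigl(u(0,0,z)g'\bigr)\,e(-cz)\,dz=\sum_{b\in\Z}F_{c,b}(g').
\]
Put $g'=u(0,v,0)g$, integrate against $e(-dv)$ over $0\le v\le1$, and take
absolute values.

(d) With $\rho=t_1/t_2$, we have $g\,u(s,0,0)=u(\rho s,0,-\rho sv)\,g$. Hence
\[
 F_{c,b}\bigl(g\,u(s,0,0)\bigr)=e\bigl(-\rho s(cv+b)\bigr)\,F_{c,b}(g).
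\]
Differentiate at $s=0$.
\end{proof}

\section{A majorant from Parseval's identity}\label{majsec}

We now turn Lemma~\ref{basic}(b) into a pointwise bound. It is essential that
the constant below does not depend on $\zeta$ or $\delta$.

\begin{lem}\label{majorant}
Let $\phi\in\B$, let $\delta$ be a positive integer, and let
$\zeta=\diag(\lambda,\mu,\mu)$ with $\lambda,\mu>0$. There is a measurable
function $M:\R/\Z\to[0,\infty]$ with $\int_0^1M(x)\,dx\ll N_2(\phi)$ such that
\begin{equation}\label{majbd}
 \bigl|F_{0,\delta}(\zeta h\dn)\bigr|\ \le\ \frac1{|D|}\,M\Bigl(\frac BD\Bigr)
\end{equation}
for every $h=\smat ABCD\in SL(2,\R)$ with $D\ne0$.
\end{lem}

\begin{proof}
Put $f(h)=F_{0,\delta}(\zeta h\dn)$. For $\gamma\in SL(2,\Z)$ the matrices
$\zeta$ and $\gamma\dn$ commute, so Lemma~\ref{basic}(a) gives
$f(\gamma h)=F_{(0,\delta)\gamma}(\zeta h\dn)$. The stabilizer of $(0,\delta)$
is $\Gamma_\infty=\smat1\Z01$. Thus $f$ is left $\Gamma_\infty$-invariant, and
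by Lemma~\ref{basic}(b),
\[
 \sum_{\gamma\in\Gamma_\infty\backslash SL(2,\Z)}|f(\gamma h)|^2\le N_0(\phi)^2 .
\]
Integrate this over $SL(2,\Z)\backslash SL(2,\R)$, which has finite volume, and
unfold:
\begin{equation}\label{L2}
 \int_{\Gamma_\infty\backslash SL(2,\R)}|f(h)|^2\,dh\ \ll\ N_0(\phi)^2 .
\end{equation}

Let $P$ be the lower triangular subgroup of $SL(2,\R)$. Its Lie algebra has the
basis $\smat100{-1}$, $\smat0010$. Put $Q=\sum_X|Xf|^2$, where $X$ runs over the
monomials of degree at most $2$ in this basis, acting by right differentiation.
Applying a basis element to $f$ has the effect of replacing $\phi$ by
$(E_{22}-E_{33})\phi$ or $E_{32}\phi$. So (\ref{L2}) gives
\begin{equation}\label{QL1}
 \int_{\Gamma_\infty\backslash SL(2,\R)}Q(h)\,dh\ \ll\ N_2(\phi)^2 .
\end{equation}

An element $h$ with $D\ne0$ factors uniquely as $h=\smat1x01p$, where $x=B/D$
and $p=\smat{1/D}0CD\in P$. In these coordinates Haar measure is $dh=dx\,dp$,
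where $dp=dC\,dD$. Define a function of period $1$ by
\[
 M(x)=\Bigl(\int_PQ\bigl(\smat1x01p'\bigr)\,dp'\Bigr)^{1/2}.
\]
By (\ref{QL1}) and the Cauchy--Schwarz inequality,
$\int_0^1M(x)\,dx\ll N_2(\phi)$.

In two dimensions, Sobolev's inequality bounds the value of a function at a
point by the $L^2$ norms, on a fixed neighborhood, of its derivatives of order
at most $2$. Applied to $p'\mapsto f(hp')$ at the identity of $P$, it gives
\[
 |f(h)|^2\ \ll\ \int_PQ(hp')\,dp'\ =\ \int_PQ\bigl(\smat1x01pp'\bigr)\,dp'
 \ =\ D^{-2}M(x)^2 .
\]
The last equality holds because $p'\mapsto pp'$ is the map
$(C',D')\mapsto(DC'+C/D',\,DD')$, whose Jacobian is $D^2$. Multiplying $M$ by an
absolute constant gives (\ref{majbd}).
\end{proof}

\section{Proof of Theorem~\ref{period}}\label{pfperiod}

We first bound $V_{c,d}$ at a diagonal matrix, and then reduce to that case.
Let $\tau(c)$ be the number of positive divisors of $c$.

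\begin{prop}\label{key}
Let $\phi\in\B$, let $c\ge1$ and $d$ be integers, and let $t=\diag(t_1,t_2,1)$
with $0<t_2\le\min(1,2t_1)$. Then
\begin{equation}
 V_{c,d}(t)\ \ll\ N_3(\phi)\,\tau(c)\,t_2^{1/2}\,\log(2/t_2).
\end{equation}
\end{prop}

\begin{proof}
We may assume $N_3(\phi)=1$. Put $\mu=t_2^{1/2}$ and $g_v=u(0,v,0)\,t$, so that
\[
 g_v=\zeta h_v\dn,\qquad \zeta=\diag(t_1,\mu,\mu),\qquad
 h_v=\mat\mu{v/\mu}0{1/\mu}.
\]
Apply Lemma~\ref{basic}(c) and sort the terms by $\delta=\gcd(c,b)$. It suffices
to show, for each factorization $c=\delta k$ into positive integers, that
\begin{equation}\label{goal}
 I\ :=\sum_{\substack{l\in\Z\\ \gcd(k,l)=1}}\int_0^1
 \bigl|F_{\delta k,\delta l}(g_v)\bigr|\,dv\ \ll\ \mu\log(2/\mu).
\end{equation}

Given $l$, choose $\gamma=\smat{\bar l}{*}kl\in SL(2,\Z)$, so that
$l\bar l\equiv1\pmod k$. By Lemma~\ref{basic}(a),
$F_{\delta k,\delta l}(g_v)=F_{0,\delta}\bigl(\zeta(\gamma h_v)\dn\bigr)$.
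Put $s=kv+l$, and suppose $s\neq0$. The entries $B,D$ in the second column of
$\gamma h_v$ satisfy
\[
 D=\frac s\mu\,,\qquad \frac BD=\frac{\bar l-1/s}k\,.
\]
Let $M$ be the sum of the two majorants that Lemma~\ref{majorant} provides for
$\phi$ and $E_{12}\phi$. It is independent of $l$ and $v$, and
$\int_0^1M(x)\,dx\ll1$. In Lemma~\ref{basic}(d) we have $cv+b=\delta s$ and
$2\pi\delta\,t_1/t_2\ge1$, so
\[
 (1+|s|)\,\bigl|F_{\delta k,\delta l}(g_v)\bigr|
 \le\bigl|F_{\delta k,\delta l}(g_v)\bigr|
   +\bigl|F^{E_{12}\phi}_{\delta k,\delta l}(g_v)\bigr|
 \le\frac\mu{|s|}\,M\Bigl(\frac{\bar l-1/s}k\Bigr).
\]
For $|s|\le\mu$ we use the trivial bound $|F_{\delta k,\delta l}|\le1$ instead.
Thus $|F_{\delta k,\delta l}(g_v)|\le K_l(kv+l)$, where
\[
 K_l(s)=
 \begin{cases}
  1\,,&|s|\le\mu\,,\\[1ex]
  \dfrac{\mu}{|s|(1+|s|)}\,M\Bigl(\dfrac{\bar l-1/s}k\Bigr),&|s|>\mu\,.
 \end{cases}
\]

The function $K_l$ depends only on $l$ modulo $k$. As $l$ runs over a residue
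class, the intervals $[l,l+k]$ traversed by $s$ tile the real line. Therefore
\begin{equation}\label{unfold}
\begin{aligned}
 I\ &\le\ \frac1k\sum_{\substack{l\bmod k\\ \gcd(k,l)=1}}\int_\R K_l(s)\,ds\\
 &\le\ 2\mu+\mu\int_{|r|\le1/\mu}
 \Bigl[\,\frac1k\sum_{j\bmod k}M\Bigl(\frac{j-r}k\Bigr)\Bigr]\frac{dr}{1+|r|}\,.
\end{aligned}
\end{equation}
In the second line we substituted $r=1/s$ and enlarged the sum over $j=\bar l$
to all residues. When $r$ runs over an interval of length $1$, the $k$ arcs
traversed by $(j-r)/k$ tile $\R/\Z$. The integral of the bracketed expression
over any such interval is therefore $\int_0^1M(x)\,dx\ll1$. Cutting the last
integral in (\ref{unfold}) into unit intervals, we get
\[
 I\ \ll\ \mu+\mu\sum_{0\le n\le1/\mu}\frac1{1+n}\ \ll\ \mu\log(2/\mu),
\]
which is (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{period}]
The matrix $g=\smat{1/T}\alpha01$ sends $i$ to $\alpha+i/T$ in the upper half
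plane. Choose $\gamma\in SL(2,\Z)$, with bottom row $(c,d)$ and $c\ge0$, such
that
\[
 \gamma^{-1}(\alpha+i/T)=\xi+i\eta\,,\qquad
 |\xi|\le\tfrac12\,,\quad \eta\ge\tfrac{\sqrt3}2\,.
\]
If $c$ were $0$ we would have $\eta=1/T\le\frac12$. So $c\ge1$. The formula for
the imaginary part of a linear fractional transformation then gives
$\eta\le T/c^2$, whence $c^2\le2T$.

By the Iwasawa decomposition,
\[
 \gamma^{-1}g=\mat{t_1}00{t_2}\omega\,,\qquad
 \omega\in\mat1{\xi/\eta}01SO(2),
\]
where $t_1,t_2>0$ satisfy $t_1/t_2=\eta$ and $t_1t_2=1/T$. In particular
$t_2\le2t_1$ and $t_2\le(2/T)^{1/2}\le1$.

Let $\phi_\omega$ be the right translate of $\phi$ by $\omega\up$. Since
$\omega$ lies in a fixed compact set, its adjoint action is bounded, and so
$N_3(\phi_\omega)\ll N_3(\phi)$. Lemma~\ref{basic}(a) and
Proposition~\ref{key} now give
\[
 V^\phi_{0,q}(g\up)=V^{\phi_\omega}_{qc,qd}\bigl(\diag(t_1,t_2,1)\bigr)
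 \ \ll\ N_3(\phi)\,\tau(qc)\,t_2^{1/2}\log(2/t_2).
\]
Finally, $t_2^{1/2}\log(2/t_2)\ll T^{-1/4}\log T$ and
$\tau(qc)\ll_\e(qT^{1/2})^{\e}$. This proves (\ref{periodbd}).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pfmain}

In this section implied constants may depend on $\Phi$, $q$ and $\e$. Since
$W\not\equiv0$, we can fix $g_0\in GL(3,\R)$ such that the smooth function
\[
 w(r)=(qr)^{-1}\,W\bigl(\diag(qr,q,1)\,g_0\bigr),\qquad r>0,
\]
is nonzero at $r=1$. Fix $0<\theta<1$ such that $w$ has no zero in
$[\theta,1]$.

Let $\phi(g)=\Phi(gg_0)$, which lies in $\B$. For $T\ge2$, let $\psi(x)$ be the
left side of (\ref{periodbd}) with $x$ in place of $\alpha$. By
Theorem~\ref{period}, $\psi(x)\ll T^{-1/4+\e}$ uniformly in $x$. The matrix in
(\ref{periodbd}) is then $u(x,v,z)\diag(1/T,1,1)$, so (\ref{coeff}) gives
\[
 \int_0^1\psi(x)\,e(-nx)\,dx=T^{-1}a_{q,n}\,w(n/T)\,,\qquad n\ge1.
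\]
Hence, for any set $J$ of consecutive integers in $[1,T]$,
\begin{equation}\label{weighted}
\begin{aligned}
 \sum_{n\in J}a_{q,n}\,w(n/T)\,e(n\alpha)
 \ &=\ T\int_0^1\psi(x)\sum_{n\in J}e\bigl(n(\alpha-x)\bigr)\,dx\\
 &\ll\ T^{3/4+\e}\log T.
\end{aligned}
\end{equation}
Here we used that the geometric sum is at most
$\min\bigl(T,|\sin\pi(\alpha-x)|^{-1}\bigr)$ in absolute value, and so has
$L^1$ norm $O(\log T)$.

The function $1/w$ is continuously differentiable on $[\theta,1]$. Partial
summation therefore removes the weight from (\ref{weighted}) in that range:
\[
 \sum_{\theta T<n\le T}a_{q,n}\,e(n\alpha)\ \ll\ T^{3/4+2\e}
\]
for all real $T\ge2$ and all $\alpha$. Apply this with
$T,\theta T,\theta^2T,\dots$ in place of $T$, as long as these numbers are at
least $2$, and sum the resulting geometric series. At most the term $n=1$ is
left over. Since $\e>0$ is arbitrary, Theorem~\ref{main} follows. \qed

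\begin{thebibliography}{99}

\bibitem{BR} J. Bernstein and A. Reznikov, \emph{Sobolev norms of automorphic
functionals}, Int. Math. Res. Not. (2002), 2155--2174.

\bibitem{BJ} A. Borel and H. Jacquet, \emph{Automorphic forms and automorphic
representations}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math.
Soc., 1979, 189--207.

\bibitem{BV} T. Browning and I. Vinogradov, \emph{Effective Ratner theorem for
$SL(2,\R)\ltimes\R^2$ and gaps in $\sqrt n$ modulo $1$}, J. London Math. Soc.
\textbf{94} (2016); arXiv:1311.6387.

\bibitem{Bump} D. Bump, \emph{Automorphic forms on $GL(3,\R)$}, Lecture Notes
in Math. \textbf{1083}, Springer, 1984.

\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix
coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem{Godber} D. Godber, \emph{Additive twists of Fourier coefficients of
modular forms}, J. Number Theory \textbf{133} (2013); arXiv:1203.4526.

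\bibitem{Iwaniec} H. Iwaniec, \emph{Topics in classical automorphic forms},
Grad. Stud. Math. \textbf{17}, Amer. Math. Soc., 1997.

\bibitem{JPSS} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika,
\emph{Automorphic forms on $GL(3)$, I and II}, Ann. of Math. \textbf{109}
(1979), 169--258.

\bibitem{Li} Xiannan Li, \emph{Additive twists of Fourier coefficients of
$GL(3)$ Maass forms}, Proc. Amer. Math. Soc. \textbf{142} (2014);
arXiv:1204.1315.

\bibitem{LY} Xiaoqing Li and M. P. Young, \emph{Additive twists of Fourier
coefficients of symmetric-square lifts}, J. Number Theory \textbf{132} (2012);
arXiv:1106.1456.

\bibitem{Miller} S. D. Miller, \emph{Cancellation in additively twisted sums on
$GL(n)$}, Amer. J. Math. \textbf{128} (2006), 699--729; arXiv:math/0404521.

\bibitem{MS} S. D. Miller and W. Schmid, \emph{Automorphic distributions,
$L$-functions, and Voronoi summation for $GL(3)$}, Ann. of Math. \textbf{164}
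(2006), 423--488.

\bibitem{Qi} Z. Qi, \emph{Cancellation in the additive twists of Fourier
coefficients for $GL_2$ and $GL_3$ over number fields}, Amer. J. Math.
\textbf{141} (2019); arXiv:1610.05380.

\bibitem{Shalika} J. A. Shalika, \emph{The multiplicity one theorem for
$GL_n$}, Ann. of Math. \textbf{100} (1974), 171--193.

\bibitem{Strom} A. Str\"ombergsson, \emph{An effective Ratner equidistribution
result for $SL(2,\R)\ltimes\R^2$}, Duke Math. J. \textbf{164} (2015);
arXiv:1309.6103.

\bibitem{Venkatesh} A. Venkatesh, \emph{Sparse equidistribution problems,
period bounds and subconvexity}, Ann. of Math. \textbf{172} (2010), 989--1094.

\bibitem{Wilton} J. R. Wilton, \emph{A note on Ramanujan's arithmetical
function $\tau(n)$}, Proc. Cambridge Philos. Soc. \textbf{25} (1929), 121--129.

\end{thebibliography}
\end{document}
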